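\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\htac}{\mathrm{htac}}
\newcommand{\tac}{\mathrm{tac}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Boh}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\wt}{\widetilde}
\newcommand{\lift}[1]{\langle #1\rangle}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rhp}[theorem]{RH problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The hard edge tacnode determinant: the constant term and\\ large gap asymptotics uniform in the thinning parameter}
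\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hard edge tacnode process describes non-intersecting squared Bessel paths near a point where their limit shape touches the wall. We consider the probability that $(0,s)$ is empty when each particle is kept with probability $\gamma$. We prove that it equals the deformed Tracy--Widom distribution times a ratio of two values of a Painlev\'e II tau function, with a relative error $\Boh(s^{-1/2})$ that is uniform in $\gamma\in[0,1]$. At $\gamma=1$ this determines, for every Bessel parameter $\alpha>-1$, the constant left open by Liu, Yao and Zhang. It also corrects and extends their expansions, and reveals a crossover when $-\ln(1-\gamma)$ is of order $s^{1/4}$. As an application, we evaluate the constant in the large gap asymptotics of the unthinned symmetric tacnode process.
\end{abstract}

\tableofcontents

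\section{Introduction}

Many non-intersecting paths together fill out a deterministic region, and the local geometry of its boundary selects the point process seen there. When two such regions touch, one finds the tacnode process \cite{AFV13,DKZ11,John13}. When a single region touches a wall, one finds the hard edge tacnode process. Delvaux \cite{Del13} obtained the latter from non-intersecting squared Bessel paths with parameter $\alpha>-1$, and expressed its correlation kernel $K_{\htac}$ through a $4\times4$ Riemann--Hilbert (RH) problem. The kernel depends on
\[
\nu=\alpha+\tfrac12>-\tfrac12
\]
and on two real parameters $\tilde s$ and $\tau$, which measure the distance from the wall and the time. Other formulas, for integer and half-integer $\alpha$, are given in \cite{DV15,FV17,LW17}.

Let $\mathcal K_{\htac}$ be the operator on $L^2(0,s)$ with kernel $K_{\htac}$, and put
\begin{equation}
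F(s;\gamma)=\ln\det(I-\gamma\mathcal K_{\htac}),\qquad 0\le\gamma\le1 .
\end{equation}
Then $e^F$ is the probability that $(0,s)$ is empty after each particle has been kept independently with probability $\gamma$. Liu, Yao and Zhang \cite{LYZ} represented $F$ as the integral of a Hamiltonian and studied it as $s\to+\infty$ with $\gamma$ fixed. Their main asymptotic theorem gives two separate expansions, for $\gamma=1$ and for $\gamma<1$, each with error $\Boh(s^{-1/4})$. For $\gamma=1$ the constant term is undetermined. The same is true for the tacnode process in the work of Yao and Zhang \cite{YZ24}. Xu \cite{Xu26} has recently extended the thinned case of \cite{YZ24} to several intervals; that work excludes the unthinned case. For the Airy kernel the constants are known both for $\gamma=1$ \cite{BBD08,DIK08} and for $\gamma<1$ \cite{BB18}, and the passage between the two cases is studied in \cite{Bot17,BB18}.

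Our aim is a single asymptotic formula for $F(s;\gamma)$, constant term included, that holds uniformly on $0\le\gamma\le1$. The RH formulation is the standard one for integrable operators \cite{IIKS90,DIZ97}, as in \cite{LYZ}. To fix the constant we integrate a differential identity in a parameter of the kernel, starting where the kernel degenerates. This strategy is well established; see Bothner and Its \cite{BI12}, whose constant for the Painlev\'e II kernel contains the Tracy--Widom distribution. The form of our answer is also in line with the representation of tacnode gap probabilities as ratios of determinants \cite{BC13} and with their Airy limits \cite{Gir14}. The uniformity in $\gamma$ comes from taking the \emph{exact} RH solution for the deformed Airy determinant as the global parametrix. We never expand that solution for large $s$. Instead we compare the differential equation it satisfies with a shifted Airy equation.

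\paragraph{Notations} We write $e_j$ for the standard basis vectors, $E_{jk}=e_je_k^{\tp}$ for the $4\times4$ matrix units, and $\sigma_1,\sigma_2,\sigma_3$ for the Pauli matrices. Powers take their principal values, and $t_+=\max(t,0)$ for real $t$. We set
\begin{gather*}
\Sigma=\diag(1,-1,1,-1),\qquad \Lambda=\diag(1,-1,-1,1),\qquad S=\diag(\sigma_1,-\sigma_1),\\
\Omega=E_{21}-E_{34},\qquad U=\frac1{\sqrt2}\begin{pmatrix}1&\ii\\ \ii&1\end{pmatrix},\qquad
P(w)=\frac{w^{\Sigma/2}}{\sqrt2}\diag\left(\begin{pmatrix}1&-1\\1&1\end{pmatrix},\begin{pmatrix}1&1\\-1&1\end{pmatrix}\right).
\end{gather*}
For a $2\times2$ matrix function $\Xi$, let $\lift{\Xi}(w)$ be the $4\times4$ matrix that has $\Xi(w)$ in rows and columns $2,4$, has $\sigma_3\Xi(-w)\sigma_3$ in rows and columns $1,3$, and vanishes elsewhere. The map $\Xi\mapsto\lift\Xi$ is multiplicative, $\lift\Xi$ commutes with $\Sigma$, and
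\begin{equation}\label{eq:alg}
\lift\Xi(-w)=S\lift\Xi(w)S,\qquad S\Sigma S=-\Sigma,\qquad PSP^{-1}=-\Sigma,\qquad P(-\ii t)S=\ii P(\ii t)\quad(t>0).
\end{equation}

\section{Statement of results}

\subsection{A RH characterization of $K_{\htac}$}

The following is \cite[RH problem 2.1]{Del13} with $r_1=r_2=1$ and with opening angles $\pi/6$ and $\pi/4$.

\begin{rhp}\label{rhp:M}\hfill
\begin{itemize}
\item[\rm(a)] $M(w)$ is analytic off the ten rays $\pm e^{\ii\vartheta}\R_+$, $\vartheta\in\{0,\pm\frac\pi6,\pm\frac\pi4\}$, which are oriented away from $0$.
\item[\rm(b)] $M_+=M_-J_\vartheta$ on $e^{\ii\vartheta}\R_+$ and $M_+=M_-SJ_\vartheta S$ on $-e^{\ii\vartheta}\R_+$, where
\[
J_0=E_{13}-E_{31}+E_{22}+E_{44},\qquad J_{\pm\pi/6}=I+E_{31},\qquad J_{\pm\pi/4}=I\mp e^{\pm\nu\pi\ii}\Omega .
\]
\item[\rm(c)] With $\theta(w)=\frac23w^{3/2}+2\tilde sw^{1/2}$, as $w\to\infty$,
\begin{equation}\label{eq:Minf}
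M(w)=\Big(I+\frac{M_1}{w}+\frac{M_2}{w^2}+\Boh(w^{-3})\Big)\lift{w^{-\sigma_3/4}Ue^{-\theta\sigma_3}}e^{\tau w\Sigma}.
\end{equation}
\item[\rm(d)] As $w\to0$: if $\nu\le0$, then $M^{\pm1}=\Boh(w^\nu)$. If $\nu\ge0$, then $M=\Boh(w^{-\nu})$, the matrix $Mw^{-\nu\Lambda}$ is bounded for $\frac\pi6<|\arg w|<\frac\pi4$, and $Mw^{\nu\Lambda}$ is bounded in the two opposite sectors.
\end{itemize}
\end{rhp}

Let $q_\nu$ be the Hastings--McLeod solution of $q''=tq+2q^3-\nu$. Its Hamiltonian $u_\nu=(q_\nu')^2-tq_\nu^2-q_\nu^4+2\nu q_\nu$ satisfies $u_\nu'=-q_\nu^2$. Throughout the paper
\begin{equation}\label{eq:vars}
r=\sqrt s,\qquad a=2\tilde s,\qquad x=a-r,\qquad y=2^{2/3}(a-\tau^2).
\end{equation}
We use the following facts from \cite[Theorems 2.2, 2.3 and Proposition 3.1]{Del13}. RH problem \ref{rhp:M} has a unique solution for all $(\tilde s,\tau)$ in a complex neighborhood of $\R^2$. As in the derivation of the Lax pair there, $M$ and \eqref{eq:Minf} may be differentiated in $\tilde s$. Moreover,
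\begin{equation}\label{eq:M1}
(M_1)_{13}=(M_1)_{24}=\ii\big(\tilde s^2-2^{-1/3}u_\nu(y)\big),\qquad (M_1)_{14}=(M_1)_{23}=2^{-1/3}\ii\, q_\nu(y),
\end{equation}
and $q_\nu(t)=\nu/t+\Boh(t^{-5/2})$, $u_\nu(t)\to0$ as $t\to+\infty$. Uniqueness gives $M(-w)=SM(w)S$.

For $z\in\C\setminus\R_-$ and $w=\sqrt z$, define
\begin{equation}\label{eq:Mt}
\wt M(z)=P(w)M(w)\begin{cases}I\pm E_{31},&0<\pm\arg w<\pi/6,\\ I,&\text{otherwise.}\end{cases}
\end{equation}
The kernel of \cite{Del13,LYZ} is then
\begin{equation}\label{eq:K}
K_{\htac}(t,t')=\frac{\mathbf g(t')^{\tp}\mathbf f(t)}{t-t'},\qquad
\mathbf f=\wt M_+e_1,\qquad \mathbf g^{\tp}=\frac1{2\pi\ii}e_3^{\tp}\wt M_+^{-1},\qquad t,t'>0 .
\end{equation}

\subsection{Main results}

Put $h_\nu=\frac12(u_\nu-q_\nu)$. Since $u_\nu(t)=\int_t^\infty q_\nu^2$, we have $h_\nu(t)=\frac{\nu(\nu-1)}{2t}+\Boh(t^{-5/2})$ as $t\to+\infty$. We may therefore define a tau function $\mathcal T_\nu$ by
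\begin{equation}\label{eq:T}
\ln\mathcal T_\nu(t)=\lim_{t'\to+\infty}\Big(\frac{\nu(\nu-1)}2\ln t'-\int_t^{t'}h_\nu\Big).
\end{equation}
It satisfies $(\ln\mathcal T_\nu)'=h_\nu$ and
\begin{equation}\label{eq:Tinf}
\ln\mathcal T_\nu(t)=\frac{\nu(\nu-1)}2\ln t+\Boh(t^{-3/2}),\qquad t\to+\infty .
\end{equation}
Let $\mathcal K_{\Ai}$ be the Airy kernel operator on $L^2(x,\infty)$, and set
\[
F_{\Ai}(x;\gamma)=\ln\det(I-\gamma\mathcal K_{\Ai}),\qquad u(x;\gamma)=\partial_xF_{\Ai}(x;\gamma)\ge0 .
\]

\begin{theorem}\label{th:main}
Fix $\nu>-1/2$ and $a_0>0$. Let $x,y$ be as in \eqref{eq:vars}, and put $\varrho=u(x;\gamma)/\sqrt s$. As $s\to+\infty$,
\begin{equation}\label{eq:main}
F(s;\gamma)=F_{\Ai}(x;\gamma)+\ln\frac{\mathcal T_\nu(y+2^{2/3}\varrho)}{\mathcal T_\nu(y)}+\Boh\Big(\frac1{\sqrt{s(1+\varrho)}}\Big),
\end{equation}
uniformly for $\gamma\in[0,1]$, $2\tilde s\ge-a_0$ and $|\tau|\le a_0$.
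\end{theorem}

For fixed $\gamma$ this becomes fully explicit.

\begin{theorem}\label{th:expl}
Fix $\nu=\alpha+\frac12>-\frac12$. The following hold as $s\to+\infty$, uniformly for $(\tilde s,\tau)$ in compact subsets of $\R^2$. In the unthinned case,
\begin{multline}\label{eq:one}
F(s;1)=-\frac{s^{3/2}}{12}+\frac{\tilde s}2s-\tilde s^2\sqrt s+\frac{2\alpha^2-1}8\ln s+C\\
+\Big(\frac{\tilde s}4+\frac{4\alpha^2-1}2(\tilde s-\tau^2)\Big)s^{-1/2}+\Boh(s^{-3/4}),
\end{multline}
where, with $\zeta$ the Riemann zeta function,
\begin{equation}\label{eq:C}
C=\frac23\tilde s^3+\zeta'(-1)+\frac{5-16\alpha^2}{24}\ln2-\ln\mathcal T_\nu\big(2^{2/3}(2\tilde s-\tau^2)\big).
\end{equation}
For fixed $\gamma\in[0,1)$, with $\beta=\frac1{2\pi\ii}\ln(1-\gamma)$ and $G$ the Barnes function,
\begin{multline}\label{eq:thin}
F(s;\gamma)=\frac43\ii\beta s^{3/4}-4\ii\beta\tilde ss^{1/4}-\frac34\beta^2\ln s-\beta^2\ln8+\ln\big(G(1+\beta)G(1-\beta)\big)\\
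+2\ii\beta\big(\tilde s^2-2^{2/3}h_\nu(y)\big)s^{-1/4}+\Boh(s^{-1/2}).
\end{multline}
\end{theorem}

\begin{remark}
Theorem \ref{th:expl} disagrees with the expansions stated in \cite{LYZ} in two places.
\begin{itemize}
\item For $\gamma=1$, the coefficient of $\ln s$ there is $\frac{4\alpha^2-1}{16}-\frac3{128}$. Ours is $\frac{4\alpha^2-1}{16}-\frac1{16}$.
\item For $\gamma<1$, the constant there has an additional part $(D_{\nu,1}+\frac{13}{24})\beta^2+D_{\nu,2}\beta^4$, with $D_{\nu,j}$ built from $M_1$. By \eqref{eq:thin} there is no such part.
\end{itemize}
An independent check is available. By \eqref{eq:factor} below, the expansions for $\alpha=\pm\frac12$ must add up to those of \cite{YZ24} for the tacnode process. The latter contain $-\frac14\ln\sqrt s$ for $\gamma=1$, and the constant $-\beta^2\ln64+2\ln(G(1+\beta)G(1-\beta))$ for $\gamma<1$. Both agree with Theorem \ref{th:expl}. Our proofs use no asymptotic result from \cite{LYZ} or \cite{YZ24}.
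\end{remark}

The tau function enters the constant in \eqref{eq:one} but not the one in \eqref{eq:thin}. The next result shows that it appears when $-\ln(1-\gamma)$ reaches the order $s^{1/4}$.

\begin{corollary}\label{cor:cross}
Let $\nu,\tilde s,\tau$ be fixed, and let $v=-\ln(1-\gamma)=o(s^{3/4})$. As $s\to+\infty$,
\[
F(s;\gamma)-F_{\Ai}(x;\gamma)=\ln\frac{\mathcal T_\nu\big(y+2^{2/3}\pi^{-1}vs^{-1/4}\big)}{\mathcal T_\nu(y)}+\Boh\big(s^{-1/2}+vs^{-3/4}\big).
\]
\end{corollary}

Finally, let $K_{\tac}$ be the symmetric tacnode kernel, that is, the kernel of \cite{YZ24} with $r_1=r_2=1$ and $s_1=s_2=\tilde s$; see \eqref{eq:Ktac}. Let $F_{\tac}(r;\gamma)$ be the logarithm of $\det(I-\gamma\mathcal K_{\tac})$ on $L^2(-r,r)$.

\begin{corollary}\label{cor:tac}
As $r\to+\infty$, with the notation and uniformity of Theorem \ref{th:main},
\[
F_{\tac}(r;\gamma)=2F_{\Ai}(x;\gamma)+F_{\Ai}(y+2^{2/3}\varrho;1)-F_{\Ai}(y;1)+\Boh\big(r^{-1}(1+\varrho)^{-1/2}\big).
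\]
In particular, for fixed $\tilde s$ and $\tau$,
\[
F_{\tac}(r;1)=-\frac{(r-2\tilde s)^3}6-\frac14\ln(r-2\tilde s)+2\zeta'(-1)+\frac{\ln2}{12}-F_{\Ai}\big(2^{2/3}(2\tilde s-\tau^2);1\big)+\Boh(r^{-3/2}).
\]
\end{corollary}

This determines the constant of \cite{YZ24} in the symmetric case. We do not treat the non-symmetric tacnode process.

\paragraph{Organization of the rest of the paper}
Section \ref{sec:RH} expresses $\partial F/\partial a$ through one coefficient of a RH solution. Section \ref{sec:Lax} shows that, near the origin, the Lax equation of the Airy determinant is close to the Airy equation with $a$ replaced by $a+\varrho$. Section \ref{sec:asy} turns this into an estimate of $\partial F/\partial a$. In Section \ref{sec:proofs} we integrate from $a=+\infty$ and prove the results above.

\section{A RH formulation and a differential identity}\label{sec:RH}

\subsection{Behavior near the origin}

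Orient $\R$ from left to right and $\pm\ii\R_+$ away from $0$. For $\epsilon\in\C$, consider the jump matrix
\begin{equation}\label{eq:Jeps}
\mathcal J_\epsilon=I+\epsilon E_{13}\ \text{ on }\R_+,\qquad
\mathcal J_\epsilon=I\mp e^{\pm\nu\pi\ii}\Omega\ \text{ on }\pm\ii\R_+,\qquad
\mathcal J_\epsilon=-\ii S\ \text{ on }\R_- .
\end{equation}
By \eqref{eq:alg} and $J_{-\pi/6}J_0J_{\pi/6}=I+E_{13}$, the function $\wt M$ is analytic off the two axes and has the jump $\mathcal J_1$. For $|z|<2$, define the local parametrix
\begin{equation}\label{eq:Delta}
\Delta_\epsilon(z)=\big(I+c_L(z)(E_{12}-E_{43})+\epsilon c_R(z)E_{13}\big)z^{\alpha\Lambda/2}\,\Pi(z),
\end{equation}
where
\[
c_L(z)=-\frac1{2\pi}\int_{-2}^0\frac{|t|^\alpha\ud t}{t-z},\quad c_R(z)=\frac1{2\pi\ii}\int_0^2\frac{t^\alpha\ud t}{t-z},\quad
\Pi(z)=\begin{cases}I,&\Re z>0,\\ I-e^{\pm\nu\pi\ii}\Omega,&\Re z<0,\ \pm\Im z>0.\end{cases}
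\]
Then $\det\Delta_\epsilon=1$, and $\Delta_\epsilon$ has the jump $\mathcal J_\epsilon$. On $\R_-$ this follows from the Plemelj formula and
\begin{equation}\label{eq:negjump}
\Pi_-(-\ii S)\Pi_+^{-1}=e^{\alpha\pi\ii\Lambda}-\ii(E_{12}-E_{43}).
\end{equation}
Since $\alpha>-1$, both $c_L$ and $c_R$ are $o(1/z)$ at $0$. Let $\mathfrak n$ be the span of $E_{12},E_{13},E_{43}$. The product of any two elements of $\mathfrak n$ is zero.

\begin{lemma}\label{lem:origin}
Suppose that $W$ has the jump $\mathcal J_\epsilon$ near $0$ and is bounded there by a power of $1/|z|$. Suppose also that, along some ray in the open first quadrant, $W=E(I+n)z^{\alpha\Lambda/2}$ with $n(z)\in\mathfrak n$ and $E,n=o(1/z)$. Then $W\Delta_\epsilon^{-1}$ is analytic at $0$.
\end{lemma}
\begin{proof}
The function $W\Delta_\epsilon^{-1}$ is meromorphic at $0$. On the ray it equals $E(I+\tilde n)$, with $\tilde n\in\mathfrak n$ and $\tilde n=o(1/z)$. Its columns $1$ and $4$ are those of $E$, so they have no pole and are bounded. The product $E\tilde n$ involves only these two columns of $E$. Hence $E(I+\tilde n)=o(1/z)$, and there is no pole.
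\end{proof}

Item (d) of RH problem \ref{rhp:M} gives $\wt Mz^{-\alpha\Lambda/2}=\Boh(|z|^{\min(\alpha,-1/2)})$ for $\frac\pi3<\arg z<\frac\pi2$. Therefore
\begin{equation}\label{eq:M0}
\wt M=M_0\Delta_1\quad\text{with $M_0$ analytic at }0,
\end{equation}
and $\det\wt M=1$ by Liouville's theorem. By \eqref{eq:Jeps}--\eqref{eq:M0}, the functions
\begin{equation}\label{eq:entire}
z^{-\alpha/2}\,\wt M\Pi^{-1}e_1\qquad\text{and}\qquad z^{-\alpha/2}\,e_3^{\tp}\Pi\wt M^{-1}
\end{equation}
are entire. So $K_{\htac}(t,t')=(tt')^{\alpha/2}k(t,t')$ with $k$ entire, and $\mathcal K_{\htac}$ is trace class.

\subsection{Behavior at infinity}

Suppose that $R(z)=R(\infty)+\Boh(1/z)$ uniformly as $z\to\infty$, with $R(\infty)$ invertible. We put
\begin{equation}
\kappa(R)=\ii\lim_{z\to\infty}z\big(R(\infty)^{-1}R(z)\big)_{23},
\end{equation}
where the limit is taken along $\arg z=3\pi/4$. It exists in all cases below. Constant left factors do not change $\kappa$. If $e_2^{\tp}\wt R(\infty)=c_2e_2^{\tp}$ and $\wt R(\infty)e_3=c_3e_3$, then
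\begin{equation}\label{eq:rule}
\kappa(R\wt R)=\frac{c_3}{c_2}\kappa(R)+\kappa(\wt R).
\end{equation}
We call $\wt R$ \emph{normalized} if $c_2=c_3=1$. Normalized functions form a group on which $\kappa$ is additive.

For a $2\times2$ function $\Xi$ and $w=\sqrt z$, define
\begin{equation}
[\Xi](z)=P(w)\lift\Xi(w)P(w)^{-1},\qquad N_{\Xi,\tau}(z)=P(w)\lift\Xi(w)e^{\tau w\Sigma}.
\end{equation}
Then $N_{\Theta\Xi,\tau}=[\Theta]N_{\Xi,\tau}$. If $\Xi$ is analytic off $\R$, then $N_{\Xi,\tau}$ has the jump $-\ii S$ on $\R_-$, by \eqref{eq:alg}. Write $\Xi(w)=\Xi_e+w\Xi_o$ with $\Xi_e,\Xi_o$ even in $w$. With $D_0=\diag(1,1,-1,1)$ and the Kronecker product $A\otimes B=(A_{jk}B)$, multiplication gives
\begin{equation}\label{eq:kron}
[\Xi]=D_0\left(\Xi_e\otimes I-\Xi_o\otimes\begin{pmatrix}0&z\\1&0\end{pmatrix}\right)D_0 .
\end{equation}
Let $\Phi$ be the Airy parametrix of Appendix \ref{app:Airy}. Put $\Phi_a(w)=\Phi(a+w)$ and
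\begin{equation}\label{eq:H}
\mathcal H(a)=2^{2/3}h_\nu\big(2^{2/3}(a-\tau^2)\big)=\partial_a\ln\mathcal T_\nu(y).
\end{equation}

\begin{lemma}\label{lem:inf}
\begin{itemize}
\item[\rm(i)] Let $\Xi=\Xi_0+\Xi_1w^{-1}+\Xi_2w^{-2}+\Boh(w^{-3})$, where $\Xi_0$ is lower triangular with unit diagonal. Then $[\Xi]$ is normalized and $\kappa([\Xi])=\ii(\Xi_1)_{12}$.
\item[\rm(ii)] The function $R_M=\wt MN_{\Phi_a,\tau}^{-1}$ is normalized and $\kappa(R_M)=\mathcal H(a)$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), insert $\Xi_e=\Xi_0+\Boh(z^{-1})$ and $\Xi_o=\Xi_1z^{-1}+\Boh(z^{-2})$ into \eqref{eq:kron}.

For (ii), formulas \eqref{eq:Minf}, \eqref{eq:Mt} and \eqref{eq:Theta} give
\[
R_M=P\big(I+M_1w^{-1}+M_2w^{-2}+\Boh(w^{-3})\big)P^{-1}\cdot[\Theta]^{-1}.
\]
By (i), $[\Theta]$ is normalized and $\kappa([\Theta])=-\tilde s^2$. The symmetry of $M$ gives $SM_1S=-M_1$ and $SM_2S=M_2$. By \eqref{eq:alg}, $PM_2P^{-1}$ is then constant. Likewise, the $(j,k)$ entry of $w^{-1}PM_1P^{-1}$ is constant for $j$ odd and $k$ even, is a multiple of $1/z$ for $j$ even and $k$ odd, and is zero otherwise. So the first factor is normalized. Its $(2,3)$ entry is
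\[
\frac{(M_1)_{13}+(M_1)_{14}+(M_1)_{23}+(M_1)_{24}}{2z}+\Boh(z^{-2}).
\]
Now \eqref{eq:M1} gives $\kappa(R_M)=2^{-1/3}(u_\nu(y)-q_\nu(y))=\mathcal H(a)$.
\end{proof}

\subsection{The function $X$ and the global parametrix}

Assume for now that $\det(I-\gamma\mathcal K_{\htac})\ne0$. Following \cite{IIKS90,DIZ97}, set
\[
\mathbf F=(I-\gamma\mathcal K_{\htac})^{-1}\mathbf f,\qquad Y(z)=I-\gamma\int_0^s\frac{\mathbf F(t)\mathbf g(t)^{\tp}}{t-z}\ud t,\qquad X=Y\wt M .
\]
Then $Y_\pm\mathbf f=\mathbf F$ and $Y_+=Y_-(I-2\pi\ii\gamma\mathbf f\mathbf g^{\tp})$ on $(0,s)$. So $X$ has the jumps of $\wt M$, except that its jump on $(0,s)$ is $I+(1-\gamma)E_{13}$. It has at most a logarithmic singularity at $s$. Since $Y=o(1/z)$ at $0$, Lemma \ref{lem:origin} and \eqref{eq:M0} show that $X\Delta_{1-\gamma}^{-1}$ is analytic at $0$. In particular $\det X=1$.

The Airy kernel has the form \eqref{eq:K}, with $\mathbf f_{\Ai}=\Phi e_1$ and $\mathbf g_{\Ai}^{\tp}=\frac1{2\pi\ii}e_2^{\tp}\Phi^{-1}$. Let $Y_{\Ai}$ be the $2\times2$ analogue of $Y$ for $\gamma\mathcal K_{\Ai}$ on $(x,\infty)$. It exists for all $x\in\R$ and $\gamma\in[0,1]$, because $0\le\mathcal K_{\Ai}<I$. Its density is smooth and decays rapidly. Hence $Y_{\Ai}$ has an expansion in powers of $1/w$, uniformly up to the real axis. The $(1,2)$ entry of the coefficient of $1/w$ is $-\ii u(x;\gamma)$; see \eqref{eq:TWdef} below. Define
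\begin{equation}\label{eq:Psi}
\Psi(w)=Y_{\Ai}(a+w)\Phi(a+w).
\end{equation}
Then $\det\Psi=1$ and the first column of $\Psi$ is entire. The jump of $\Psi$ is $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ on $(-\infty,-r)$ and $\left(\begin{smallmatrix}1&1-\gamma\\0&1\end{smallmatrix}\right)$ on $(-r,\infty)$. Our global parametrix is $N_{\Psi,\tau}$.

\begin{proposition}\label{prop:diff}
Let $R_X=XN_{\Psi,\tau}^{-1}$. Wherever $\det(I-\gamma\mathcal K_{\htac})\neq0$,
\begin{equation}\label{eq:diff}
\partial_aF(s;\gamma)=u(x;\gamma)-\mathcal H(a)+\kappa(R_X).
\end{equation}
\end{proposition}
\begin{proof}
The jumps of $\wt M$ and the function $\Delta_1$ do not depend on $a$, so $(\partial_a\wt M)\wt M^{-1}$ is entire. The Airy equation reads $\partial_a\Phi_a=\left(\begin{smallmatrix}0&\ii\\-\ii(a+w)&0\end{smallmatrix}\right)\Phi_a$. By \eqref{eq:kron},
\[
(\partial_aN_{\Phi_a,\tau})N_{\Phi_a,\tau}^{-1}=-\ii zE_{32}+\Boh(1).
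\]
Since $R_M$ is normalized, $R_M(\infty)$ commutes with $E_{32}$. Thus $(\partial_a\wt M)\wt M^{-1}+\ii zE_{32}$ is bounded, hence independent of $z$. By \eqref{eq:K}, $\partial_aK_{\htac}(t,t')=-\ii\,\mathbf f_2(t)\mathbf g_3(t')$. Jacobi's formula gives
\[
\partial_aF=\ii\gamma\int_0^s\mathbf F_2(t)\mathbf g_3(t)\ud t=\kappa(Y).
\]
Finally, $R_X=YR_M[Y_{\Ai}(a+\cdot)]^{-1}$, so $\kappa(R_X)=\kappa(Y)+\mathcal H(a)-u(x;\gamma)$ by Lemma \ref{lem:inf}.
\end{proof}

\section{The Lax equation for $\Psi$}\label{sec:Lax}

From now on $a\ge-a_0$, $|\tau|\le a_0$, $\gamma\in[0,1]$ and $r\ge r_0$. The threshold $r_0$ and all implied constants in Sections \ref{sec:Lax} and \ref{sec:asy} depend only on $\nu$ and $a_0$.

\subsection{The equation and bounds on its coefficients}

Let $\mathcal R=(I-\gamma\mathcal K_{\Ai})^{-1}$, and let $(\cdot,\cdot)$ be the inner product of $L^2(x,\infty)$. Put $q=\sqrt\gamma(\mathcal R\Ai)(x)$, $p=\sqrt\gamma(\mathcal R\Ai')(x)$ and $u_*=\gamma(\mathcal R\Ai,\Ai')$. These are smooth real functions of $x\in\R$. Tracy and Widom \cite{TW94} proved that $u=u(x;\gamma)$ satisfies
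\begin{gather}
u=\gamma(\mathcal R\Ai,\Ai),\qquad q'=p-qu,\qquad q^2=u^2-2u_*,\label{eq:TWdef}\\
q''=xq+2q^3,\qquad u'=-q^2,\qquad u=q'^2-xq^2-q^4.\label{eq:TW}
\end{gather}
They lead to the known Lax equation
\begin{equation}\label{eq:Lax}
\partial_w\wt\Psi=A\wt\Psi,\quad \wt\Psi=\begin{pmatrix}1&0\\-u&\ii\end{pmatrix}\Psi,\quad
A=\begin{pmatrix}0&1\\w+a+q^2&0\end{pmatrix}+\frac1{w+r}\begin{pmatrix}qq'&-q^2\\q'^2&-qq'\end{pmatrix}.
\end{equation}
Indeed, the logarithmic derivative of $\diag(1,\ii)\Psi$ is rational. The expansion of $Y_{\Ai}$ at infinity and its logarithmic singularity at $x$ show that this derivative equals
\[
\begin{pmatrix}-u&1\\w+a-2u_*&u\end{pmatrix}+\frac1{w+r}\begin{pmatrix}q\\p\end{pmatrix}\begin{pmatrix}p&-q\end{pmatrix}.
\]
Conjugating by $\left(\begin{smallmatrix}1&0\\-u&1\end{smallmatrix}\right)$ and using \eqref{eq:TWdef} gives \eqref{eq:Lax}. By \eqref{eq:TW},
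\begin{equation}\label{eq:detA}
-\det A=w+a+\frac u{w+r}.
\end{equation}
At $w=0$ this equals $a+u/r$, which is the origin of the shift in Theorem \ref{th:main}. Fix $L=a_0+1+(80a_0)^2$ and set
\begin{equation}\label{eq:par}
\hat a=a+\frac ur=a+\varrho,\qquad b=\frac{\partial\hat a}{\partial a}=1-\frac{q^2}r,\qquad\lambda=\sqrt{\hat a+L},\qquad\delta=\frac1{r\lambda}.
\end{equation}
Then $\hat a\ge-a_0$, $\lambda^2\ge1+\varrho$ and $|\tau|/\lambda\le\frac1{80}$.

\begin{lemma}\label{lem:apriori}
We have $0\le u\le0.26\,r^2$, $q^2\le\frac34r$ and $|qq'|\le r\lambda$. In particular $\frac14\le b\le1$.
\end{lemma}
\begin{proof}
By \eqref{eq:TWdef} and the spectral theorem, $u$ is nonnegative and increases with $\gamma$. By \eqref{eq:TW} it decreases with $x$. So $u\le u(-r-a_0;1)=(\frac14+o(1))r^2$; see \eqref{eq:DIK} below.

Suppose that $q(x)^2>\frac34r$. By symmetry we may assume $q(x)>0$. For $|t-x|\le1$ we have $t\ge-\frac54r$. Hence $q''(t)\ge\frac13q(t)^3$ as long as $q(t)\ge q(x)$. Move away from $x$ in a direction in which the derivative of $q$ is nonnegative. Then $q$ keeps increasing and $q'(t)^2\ge\frac16(q(t)^4-q(x)^4)$. So $q$ blows up within a distance $\Boh(r^{-1/2})<1$, which contradicts its smoothness.

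Finally, $q'^2=u+q^2(a-r+q^2)\le u+ra_+\le r\lambda^2$, which gives the third bound.
\end{proof}

\subsection{Comparison with the Airy equation}

For a $2\times2$ function $\Xi$ that is analytic off $\R$ and has an entire first column, define
\begin{equation}\label{eq:norm}
\|\Xi\|=\sup_{|\xi|\le1}|\Xi(\xi)|+\sup_{\arg\xi\in\{0,\pm\pi/4\}}e^{|\xi|/40}|\Xi(\xi)e_1|+\sup_{\arg\xi=\pm3\pi/4}e^{|\xi|/40}|\Xi(\xi)e_2| .
\end{equation}
The model functions are, with $\lambda=\sqrt{\hat a+L}$,
\begin{equation}\label{eq:model}
\Xi_{\hat a}(\xi)=\lambda^{\sigma_3/2}\,\Phi(\hat a+\xi/\lambda)\,e^{\frac23\hat a_+^{3/2}\sigma_3}\quad(-a_0\le\hat a<\infty),\qquad\Xi_\infty(\xi)=Ue^{-\xi\sigma_3}.
\end{equation}

\begin{proposition}\label{prop:comp}
\begin{itemize}
\item[\rm(i)] The map $\hat a\mapsto\Xi_{\hat a}$ is continuous on $[-a_0,\infty]$ in the norm \eqref{eq:norm}.
\item[\rm(ii)] In the notation \eqref{eq:par}, there are a number $d\ne0$ and a lower triangular matrix $g$ with diagonal $(\sqrt{\lambda/b},\sqrt{b/\lambda})$, both independent of $\xi$, such that
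\begin{equation}\label{eq:Xi}
\Xi(\xi)=g\Psi(\xi/\lambda)d^{\sigma_3}\qquad\text{satisfies}\qquad\|\Xi-\Xi_{\hat a}\|=\Boh(\delta).
\end{equation}
\end{itemize}
\end{proposition}

The proof uses a weighted energy estimate of Agmon type.

\begin{lemma}\label{lem:ode}
Let $Q$ be continuous on $[0,\infty)$ with $|Q(t)|\le C_0(1+t)$. Suppose that, for some real $\chi$ with $\cos\chi\ge\frac1{10}$, we have $\Re(e^{-\ii\chi}Q(t))\ge\frac1{10}$ for all $t\ge t_0$. Let $0<m\le\frac1{20}$. If $\phi''=Q\phi+f$, and $\phi,\phi'$ decay faster than any exponential, then
\[
|\phi(t)|+|\phi'(t)|\le C(1+t)e^{-mt}\mathsf m,\qquad\mathsf m=|\phi(0)|+|\phi'(0)|+\|e^{mt}f\|_{L^2(0,\infty)},
\]
where $C$ depends only on $C_0$ and $t_0$.
\end{lemma}
\begin{proof}
On $[0,t_0]$ this is Gronwall's inequality. Let $\mathcal E=\int_{t_0}^\infty e^{2mt}(|\phi|^2+|\phi'|^2)\ud t$. Multiply the equation by $e^{2mt}\bar\phi$ and integrate by parts:
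\[
\int_{t_0}^\infty e^{2mt}\big(|\phi'|^2+Q|\phi|^2\big)\ud t=-e^{2mt_0}(\bar\phi\phi')(t_0)-\int_{t_0}^\infty e^{2mt}\bar\phi\,(2m\phi'+f)\ud t .
\]
Multiplying by $e^{-\ii\chi}$ and taking real parts gives $\frac1{10}\mathcal E\le C\mathsf m^2+m\mathcal E+\mathsf m\sqrt{\mathcal E}$. Hence $\mathcal E\le C\mathsf m^2$. By the equation, the $H^2(t,t+1)$ norm of $\phi$ is at most $C(1+t)e^{-mt}\mathsf m$ for $t\ge t_0$. The Sobolev inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
\emph{Step 1: a scalar equation.} We work in the star-shaped set where $|w|\le1$ or $|\arg w|\le\frac{3\pi}4$. By Lemma \ref{lem:apriori}, $|w+r|\ge r/\sqrt2$ and $|w+r-q^2|\ge r/6$ there. So $B=A_{12}=1-q^2/(w+r)$ satisfies
\[
B^{\pm1}=\Boh(1),\qquad\partial_wB=\Boh(r^{-1}),\qquad\partial_w^2B=\Boh(r^{-2}),\qquad B(0)=b .
\]
Write the first row of $\wt\Psi$ as $\sqrt B\,\phi$. Eliminating the second row from \eqref{eq:Lax} gives
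\[
\wt\Psi=\mathcal G\begin{pmatrix}\phi\\ \partial_w\phi\end{pmatrix},\qquad\mathcal G=\begin{pmatrix}1&0\\ \ell&1\end{pmatrix}B^{\sigma_3/2},\qquad\ell=\frac{q^2}{2(w+r-q^2)^2}-\frac{qq'}{w+r-q^2},
\]
and
\[
\partial_w^2\phi=\Big(-\det A-\frac{qq'}{(w+r)(w+r-q^2)}+\sqrt B\,\partial_w^2B^{-1/2}\Big)\phi .
\]
By Lemma \ref{lem:apriori}, the last two terms in the bracket are $\Boh(\lambda/r)$, and so is $\partial_w\ell$. Put
\[
\varphi(\xi)=\sqrt\lambda\,\phi(\xi/\lambda),\qquad W=\begin{pmatrix}\varphi\\-\ii\varphi'\end{pmatrix},\qquad
g=\lambda^{\sigma_3/2}\begin{pmatrix}1&0\\0&-\ii\end{pmatrix}\mathcal G(0)^{-1}\begin{pmatrix}1&0\\-u&\ii\end{pmatrix}.
\]
Then $g$ has the required form and $\det W=1$. The bounds on $\partial_wB$ and $\partial_w\ell$ give
\begin{equation}\label{eq:EW}
g\Psi(\xi/\lambda)=\big(I+\Boh(\delta|\xi|)\big)W(\xi).
\end{equation}
By \eqref{eq:detA}, $\varphi''=V\varphi$ with
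\begin{equation}\label{eq:V}
V(\xi)=1-\frac L{\lambda^2}+\frac\xi{\lambda^3}(1-\eta)+\Boh(\delta),\qquad\eta=\frac u{r(r+\xi/\lambda)}.
\end{equation}
Here $|\eta|\le\sqrt2\,u/r^2\le\min(\frac38,\sqrt2\lambda^2/r)$. The model $\Xi_{\hat a}$ has the same form as $W$, with the potential $V^0=1-L/\lambda^2+\xi/\lambda^3$. Thus
\begin{equation}\label{eq:VV}
V-V^0=\Boh\big(\delta(1+|\xi|)\big).
\end{equation}

\emph{Step 2: decay along the rays.} On the ray $\xi=te^{\ii\vartheta}$ the equation becomes $\partial_t^2\varphi=Q\varphi$, with $Q=e^{2\ii\vartheta}V=\Boh(1+t)$. For $\vartheta=0,\pm\frac\pi4,\pm\frac{3\pi}4$ take $\chi=0,\pm\frac{7\pi}{16},\mp\frac\pi{16}$, respectively. Modulo $2\pi$, we then have $|2\vartheta-\chi|\le\frac{7\pi}{16}$ and $|3\vartheta-\chi|\le\frac{5\pi}{16}$. Also $|\arg(1-\eta)|\le\arcsin\frac38<\frac\pi8$, and $\cos\frac{7\pi}{16}>0.19$. Hence
\[
\Re(e^{-\ii\chi}Q)\ge0.19\Big(1+\frac{5t}{8\lambda^3}\Big)-\frac L{\lambda^2}-\Boh(r^{-1}).
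\]
If $\lambda^2\ge20L$, the right side exceeds $\frac1{10}$ for all $t\ge0$. If $\lambda^2\le20L$, it does so for $t\ge t_0(L)$. The same holds with $V^0$ in place of $V$.

Let $\mathbf v_0$ be the first column of $W$, and let $\mathbf v_\pm$ be its second column in the upper and lower half-planes. All three extend to $|\xi|\le1$ as solutions of the differential equation. We assign the rays $\vartheta=0,\pm\frac\pi4$ to $\mathbf v_0$, and the ray $\vartheta=\pm\frac{3\pi}4$ to $\mathbf v_\pm$. Define $\mathbf v_j^0$ in the same way from $\Xi_{\hat a}$. By \eqref{eq:Psi} and \eqref{eq:Theta}, for fixed parameters each vector decays faster than any exponential along its rays. Lemma \ref{lem:ode} therefore gives, on these rays,
\begin{equation}\label{eq:decay}
|\mathbf v_j(\xi)|\le C(1+|\xi|)e^{-|\xi|/20}|\mathbf v_j(0)|,\qquad|\mathbf v^0_j(\xi)|\le C(1+|\xi|)e^{-|\xi|/20}|\mathbf v^0_j(0)| .
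\end{equation}
By \eqref{eq:Phiinf}, $\hat a\mapsto\Xi_{\hat a}$ is continuous on $[-a_0,\infty]$ for uniform convergence on bounded sets. In particular $\mathbf v_j^0(0)=\Boh(1)$. Together with \eqref{eq:decay}, this proves (i).

\emph{Step 3: matching at $\xi=0$.} Since $\det(\mathbf v_0^0,\mathbf v_\pm^0)=1$, the vectors $\mathbf v^0_j(0)$ are also bounded away from zero. The derivative of $\det(\mathbf v_j,\mathbf v_j^0)$ is bounded by $|V-V^0||\mathbf v_j||\mathbf v_j^0|$. Integrating along a ray, and using \eqref{eq:VV} and \eqref{eq:decay}, we find
\[
\det\big(\mathbf v_j(0),\mathbf v_j^0(0)\big)=\Boh\big(\delta|\mathbf v_j(0)|\big).
\]
Projecting $\mathbf v_j^0(0)$ onto the line spanned by $\mathbf v_j(0)$ gives numbers $d_j\neq0$ with $d_j\mathbf v_j(0)=\mathbf v_j^0(0)+\Boh(\delta)$. Taking determinants shows that $d_0d_\pm=1+\Boh(\delta)$. With $d=d_0$ we conclude that
\[
W_\pm(0)d^{\sigma_3}=\Xi_{\hat a,\pm}(0)+\Boh(\delta).
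\]

\emph{Step 4: propagation.} By \eqref{eq:VV} and Gronwall's inequality, $Wd^{\sigma_3}-\Xi_{\hat a}=\Boh(\delta)$ for $|\xi|\le1$. On each ray, the first entry of the corresponding column of this difference solves $\phi''=Q\phi+f$. Its initial data are $\Boh(\delta)$, and $f=\Boh(\delta(1+t)^2e^{-t/20})$ by \eqref{eq:VV} and \eqref{eq:decay}. Lemma \ref{lem:ode} with $m=\frac1{30}$ bounds that column by $C\delta(1+t)e^{-t/30}$. In view of \eqref{eq:EW}, this proves (ii).
\end{proof}

\section{Large $s$ asymptotic analysis of the RH problem for $X$}\label{sec:asy}

\subsection{The transformation $X\mapsto R$}

Let $\Xi$, $g$ and $d$ be as in \eqref{eq:Xi}. Put
\[
\hat\tau=\tau/\lambda,\qquad\epsilon=(1-\gamma)d^{-2},\qquad\mathcal D=\diag(d,d,d^{-1},d^{-1}).
\]
The jump of $\Xi$ near $0$ is $\left(\begin{smallmatrix}1&\epsilon\\0&1\end{smallmatrix}\right)$, so $\epsilon$ is determined by $\Xi$:
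\begin{equation}\label{eq:eps}
\epsilon=\det\big(\Xi_+(0)e_2,\,\Xi_-(0)e_2\big).
\end{equation}
Define
\begin{equation}\label{eq:R}
R(z)=C_R\,X(z/\lambda^2)\,\mathcal D\begin{cases}\Delta_\epsilon(z)^{-1},&|z|<1,\\ N_{\Xi,\hat\tau}(z)^{-1},&|z|>1,\end{cases}
\end{equation}
with the constant matrix $C_R$ chosen so that $R(\infty)=I$. From $P(w)=\lambda^{\Sigma/2}P(w/\lambda)$ we get
\begin{equation}\label{eq:Nscale}
N_{\Xi,\hat\tau}(z)=[g]\lambda^{\Sigma/2}N_{\Psi,\tau}(z/\lambda^2)\mathcal D .
\end{equation}
So $R(z)=C_RR_X(z/\lambda^2)\lambda^{-\Sigma/2}[g]^{-1}$ for $|z|>1$. By \eqref{eq:kron}, the constant matrix $\lambda^{-\Sigma/2}[g]^{-1}$ satisfies the hypothesis of \eqref{eq:rule} with $c_2=\sqrt b$ and $c_3=1/\sqrt b$. Hence
\begin{equation}\label{eq:kscale}
\kappa(R)=\frac{\lambda^2}b\,\kappa(R_X).
\end{equation}

Let $\Gamma_R$ consist of the unit circle, oriented counterclockwise, and the rays $[1,\infty)$ and $\pm\ii[1,\infty)$, oriented outward. We claim that $R$ solves the following problem, in which $N=N_{\Xi,\hat\tau}$ and $\epsilon$ is given by \eqref{eq:eps}.

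\begin{rhp}[with data $(\Xi,\hat\tau)$]\label{rhp:R}\hfill
\begin{itemize}
\item[\rm(a)] $R$ is analytic and bounded in $\C\setminus\Gamma_R$, and $\det R=1$.
\item[\rm(b)] $R_+=R_-J_R$ on $\Gamma_R$, where
\[
J_R=\begin{cases}N\Delta_\epsilon^{-1},&|z|=1,\\ I\mp e^{\pm\nu\pi\ii}N\Omega N^{-1},&z\in\pm\ii(1,\infty),\\ I-\epsilon N_-E_{24}N_-^{-1},&z\in(1,\infty).\end{cases}
\]
\item[\rm(c)] $R(z)=I+\Boh(1/z)$ as $z\to\infty$.
\end{itemize}
\end{rhp}

Indeed, $\mathcal D$ commutes with $S$ and $\Omega$. So $X(z/\lambda^2)\mathcal D$ has the jump $\mathcal J_\epsilon$ in the unit disc, and $R$ is analytic there by Lemma \ref{lem:origin}. On $(-\infty,-1)$ the jumps cancel. On $(1,\infty)$ the jump of $N$ is that of $X(z/\lambda^2)\mathcal D$ plus $\epsilon E_{24}$, which gives the last line of (b). That jump involves only the first column of $\Xi$, so it is analytic near $z=\lambda^2s$. After continuing $R$ across the real axis, we are left at this point with an isolated singularity of at most squared logarithmic growth. It is therefore removable.

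\subsection{A compact family of model problems}

Let
\[
\mathcal M=\big\{(\Xi_{\hat a},\tau/\sqrt{\hat a+L}):\ -a_0\le\hat a\le\infty,\ |\tau|\le a_0\big\}.
\]
By Proposition \ref{prop:comp}(i), $\mathcal M$ is compact in the metric $\|\Xi-\wt\Xi\|+|\hat\tau-\tilde\tau|$.

RH problem \ref{rhp:R} is solvable for all data in $\mathcal M$. For $\hat a=\infty$ a solution is given in Appendix \ref{app:Bessel}. For $\hat a<\infty$, apply the transformation \eqref{eq:R} with $\gamma=0$, with $\hat a$ in place of $a$, and with $g=\lambda^{\sigma_3/2}$ and $d=\exp(\frac23\hat a_+^{3/2})$. In this case $X=\wt M$ and $\Psi=\Phi_{\hat a}$. We denote the resulting solution by $R_{\hat a}$. By \eqref{eq:kscale} and Lemma \ref{lem:inf},
\begin{equation}\label{eq:kmodel}
\kappa(R_{\hat a})=\lambda^2\mathcal H(\hat a).
\end{equation}

\subsection{Final estimate}

\begin{proposition}\label{prop:stab}
There are $\delta_0,C>0$ with the following property. Let $(\Xi_{\hat a},\hat\tau)\in\mathcal M$, and let $R$ solve RH problem \ref{rhp:R} with data $(\Xi,\hat\tau)$, where $\det\Xi=1$ and $\|\Xi-\Xi_{\hat a}\|\le\delta_0$. Then
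\begin{equation}\label{eq:stab}
|\kappa(R)-\kappa(R_{\hat a})|\le C\|\Xi-\Xi_{\hat a}\|,\qquad|R(z)^{\pm1}|\le C\big(1+\dist(z,\Gamma_R)^{-1/2}\big).
\end{equation}
\end{proposition}
\begin{proof}
We first examine the jumps. Let $w=\sqrt z$. Since $\det\Xi=1$, the nonzero entries in column $2$ of $\lift\Xi$ and in row $4$ of $\lift\Xi^{-1}$ are, up to sign, those of $\Xi(w)e_1$. The nonzero entries in column $3$ of $\lift\Xi$ and in row $1$ of $\lift\Xi^{-1}$ are, up to sign, those of $\Xi(-w)e_2$. So on $(1,\infty)$ the matrix $NE_{24}N^{-1}$ is quadratic in $\Xi(w)e_1$. On $\pm\ii(1,\infty)$ the matrix $N\Omega N^{-1}$ is bilinear in $\Xi(w)e_1$ and $\Xi(-w)e_2$, where $\arg w=\pm\frac\pi4$ and $\arg(-w)=\mp\frac{3\pi}4$. The coefficients are $\Boh(|w|e^{2|\hat\tau w|})$. These are exactly the quantities controlled by \eqref{eq:norm}. On the circle, $J_R$ involves only the values of $\Xi$ on $|\xi|\le1$. It follows that
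\[
(\Xi,\hat\tau)\mapsto J_R-I\in L^1\cap L^\infty(\Gamma_R)
\]
is Lipschitz on every bounded set of data with $|\hat\tau|\le\frac1{80}$.

Now fix a point of $\mathcal M$, with solution $R^*$ and jump $J^*$. Both $R^*$ and its inverse are bounded. Let $R$ be a solution for nearby data. Then $Z=R(R^*)^{-1}$ is bounded, equals $I+\Boh(1/z)$ at infinity, and has the jump $I+\Upsilon$, where
\[
\Upsilon=R^*_-(J_R-J^*)(R_+^*)^{-1}.
\]
In a small neighborhood of the fixed point, $\Upsilon$ is small in $L^1\cap L^\infty$ and is Lipschitz in the data. Let $\mathcal C$ be the Cauchy transform on $\Gamma_R$. Its boundary value $\mathcal C_-$ is bounded on $L^2$. The small norm theory \cite{Deift99} gives
\[
Z=I+\mathcal C(Z_-\Upsilon),\qquad Z_--I=\big(1-\mathcal C_-(\,\cdot\,\Upsilon)\big)^{-1}\mathcal C_-\Upsilon .
\]
By the Neumann series, $Z_--I\in L^2$ is Lipschitz in $\Upsilon$. Therefore
\[
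\kappa(R)-\kappa(R^*)=\kappa(Z)=-\frac1{2\pi}\int_{\Gamma_R}(Z_-\Upsilon)_{23}\ud z
\]
is a Lipschitz function of the data in this neighborhood. The Cauchy--Schwarz inequality gives $|Z(z)-I|\le C\dist(z,\Gamma_R)^{-1/2}$. The same bound holds for $Z^{-\tp}$, whose jump $(I+\Upsilon)^{-\tp}$ is also close to $I$.

Finitely many of these neighborhoods cover $\mathcal M$. By compactness, there is $\delta_0>0$ such that each closed $\delta_0$-ball centered in $\mathcal M$ lies in one of them. This proves \eqref{eq:stab}.
\end{proof}

Combining \eqref{eq:Xi}, \eqref{eq:kscale}, \eqref{eq:kmodel} and \eqref{eq:stab}, we obtain
\begin{equation}\label{eq:key}
\kappa(R_X)=b\,\mathcal H(\hat a)+\Boh\Big(\frac1{r\lambda^3}\Big)
\end{equation}
wherever $\det(I-\gamma\mathcal K_{\htac})\ne0$.

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:main}}

Fix $r\ge r_0$, $\gamma$ and $\tau$, and write $D(a)=\det(I-\gamma\mathcal K_{\htac})$. We first find the initial value for the integration.

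\begin{lemma}
$D(a)\to1$ as $a\to+\infty$.
\end{lemma}
\begin{proof}
Let $\lambda=\sqrt{a+L}$. By \eqref{eq:R} and \eqref{eq:Nscale} for the model problem,
\[
C_R\wt M(z)=R_a(\lambda^2z)\,[\lambda^{\sigma_3/2}]\lambda^{\Sigma/2}N_{\Phi_a,\tau}(z),\qquad|z|=s+2 .
\]
The kernel \eqref{eq:K} does not change when $\wt M$ is replaced by $C_R\wt M$. We make this replacement in the entire functions \eqref{eq:entire}. They involve only columns $1,2$ of $N_{\Phi_a,\tau}$ and rows $3,4$ of its inverse. These are built from $\Ai(a\pm w)$ and $\Ai'(a\pm w)$, so they are $\Boh(e^{-a^{3/2}/2})$ on the circle. By \eqref{eq:stab}, $R_a(\lambda^2z)^{\pm1}$ is bounded in $L^1$ of the circle, uniformly in $a$. The remaining factors are powers of $\lambda$.

By Cauchy's formula, both functions in \eqref{eq:entire} and their derivatives tend to $0$ uniformly on $[0,s]$. Their product vanishes identically, so $k\to0$ uniformly on $[0,s]^2$. The measure $t^\alpha\ud t$ is finite on $(0,s)$. Hadamard's inequality, applied to the Fredholm series, now gives $D(a)\to1$.
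\end{proof}

Let $a\ge-a_0$ be such that $D$ has no zero on $[a,\infty)$. On this half-line, \eqref{eq:diff}, \eqref{eq:par} and \eqref{eq:key} give
\[
\partial_a\Big(F(s;\gamma)-F_{\Ai}(a-r;\gamma)-\int_a^{\hat a}\mathcal H(t)\ud t\Big)=\Boh\big(r^{-1}(\hat a+L)^{-3/2}\big).
\]
All three terms in the bracket tend to $0$ as $a\to+\infty$. For the last one, note that $\hat a-a\to0$ and that $\mathcal H$ is bounded. Since $\partial\hat a/\partial a\ge\frac14$, integration from $a$ to $+\infty$ bounds the bracket by
\[
\frac Cr\int_{\hat a}^\infty\frac{\ud t}{(t+L)^{3/2}}=\frac{2C}{r\lambda}\le\frac{2C}{\sqrt{s(1+\varrho)}} .
\]
By \eqref{eq:H}, this is \eqref{eq:main}.

It remains to exclude zeros. If $D$ had a zero in $[-a_0,\infty)$, it would have a largest one, $a_*$. The estimate just proved shows that $\ln D(a)$ stays bounded as $a\downarrow a_*$. This contradicts the continuity of $D$. Hence \eqref{eq:main} holds for all $a\ge-a_0$. \qed

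\subsection{Proofs of Theorem \ref{th:expl} and Corollary \ref{cor:cross}}

We use the following results as $t\to+\infty$. By \cite{DIK08}, see also \cite{TW94,BBD08},
\begin{equation}\label{eq:DIK}
F_{\Ai}(-t;1)=-\frac{t^3}{12}-\frac{\ln t}8+\frac{\ln2}{24}+\zeta'(-1)+\Boh(t^{-3/2}),\qquad u(-t;1)=\frac{t^2}4+\Boh(t^{-1}).
\end{equation}
By \cite[Theorem 1.2]{BB18}, for fixed $v=-\ln(1-\gamma)=-2\pi\ii\beta\in[0,\infty)$,
\begin{equation}\label{eq:BB}
F_{\Ai}(-t;\gamma)=-\frac{2v}{3\pi}t^{3/2}+\frac{v^2}{4\pi^2}\ln(8t^{3/2})+\ln\big(G(1+\beta)G(1-\beta)\big)+\Boh(t^{-1}).
\end{equation}

\subsubsection*{The case $\gamma=1$}
By \eqref{eq:DIK}, $\varrho=\frac r4-\frac a2+\Boh(r^{-1})$. So the error in \eqref{eq:main} is $\Boh(r^{-3/2})$. Since $\nu(\nu-1)=\alpha^2-\frac14$, formula \eqref{eq:Tinf} gives
\[
\ln\mathcal T_\nu(y+2^{2/3}\varrho)=\frac{4\alpha^2-1}8\Big(\ln r-\frac43\ln2+\frac{2a-4\tau^2}r\Big)+\Boh(r^{-3/2}).
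\]
Also
\[
F_{\Ai}(x;1)=-\frac{(r-a)^3}{12}-\frac{\ln r}8+\frac a{8r}+\frac{\ln2}{24}+\zeta'(-1)+\Boh(r^{-3/2}).
\]
Inserting both into \eqref{eq:main} gives \eqref{eq:one} and \eqref{eq:C}.

\subsubsection*{The case $\gamma<1$}
We need the size of $u$ when $v$ may grow. Finer information on $q$ is in \cite{Bot17}, but an adiabatic invariant is enough here.

\begin{lemma}\label{lem:adiab}
If $v\ge0$ and $(1+v)t^{-3/2}$ is small enough, then
\[
u(-t;\gamma)=\frac v\pi\sqrt t\,\Big(1+\Boh\big((1+v)t^{-3/2}\big)\Big),
\]
with an absolute implied constant.
\end{lemma}
\begin{proof}
We may assume $v>0$, so that $u>0$. Regard $q$ and $u$ as functions of $t=-x$, and let a dot denote $\partial_t$. Lemma \ref{lem:apriori} with $a=0$ gives $q^2\le\frac34t$ for large $t$. Hence
\[
u=\dot q^2+tq^2-q^4\ge\dot q^2+\tfrac14tq^2 ,
\]
so that $q^2\le4u/t$ and $|q\dot q|\le u/\sqrt t$. Put
\[
\mathcal I=\frac u{\sqrt t}+\frac{q\dot q}{2t^{3/2}}=\frac u{\sqrt t}\big(1+\Boh(t^{-3/2})\big).
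\]
By \eqref{eq:TW}, $\dot u=q^2$ and $\partial_t(q\dot q)=u-2tq^2+3q^4$. Therefore
\[
\dot{\mathcal I}=\frac{3q^4}{2t^{3/2}}-\frac{3q\dot q}{4t^{5/2}}=\Boh\big((\mathcal I^2+\mathcal I)t^{-5/2}\big).
\]
Equivalently, $\partial_t\ln(1+1/\mathcal I)=\Boh(t^{-5/2})$, uniformly in $v$.

The function $F_{\Ai}$ is concave in $x$. So $u$ lies between its forward and backward differences of step $1$. By \eqref{eq:BB}, $\mathcal I\to v/\pi$ as $t\to\infty$ with $v$ fixed. Integrating from infinity gives $1+1/\mathcal I=(1+\pi/v)(1+\Boh(t^{-3/2}))$, and the lemma follows.
\end{proof}

For bounded $a$ and $v=o(r^{3/2})$, Lemma \ref{lem:adiab} gives
\[
\varrho=\frac v{\pi\sqrt r}\big(1+\Boh(r^{-1}+vr^{-3/2})\big).
\]
We have $h_\nu(t)=\Boh((1+|t|)^{-1})$ on $[y,\infty)$. So a small relative change in $\varrho$ changes $\ln\mathcal T_\nu(y+2^{2/3}\varrho)$ by at most a constant times that relative change. Corollary \ref{cor:cross} now follows from \eqref{eq:main}.

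For fixed $v$, the logarithm in Corollary \ref{cor:cross} equals $-2\ii\beta\,2^{2/3}h_\nu(y)r^{-1/2}+\Boh(r^{-1})$. Add \eqref{eq:BB} with $t=r-2\tilde s$, and use
\[
t^{3/2}=r^{3/2}-3\tilde sr^{1/2}+\tfrac32\tilde s^2r^{-1/2}+\Boh(r^{-3/2}).
\]
This gives \eqref{eq:thin}. \qed

\subsection{Proof of Corollary \ref{cor:tac}}

Liechty and Wang \cite[Proposition 1.3]{LW17} showed that the hard edge kernels with $\nu=0$ and $\nu=1$ are the even and odd parts of $K_{\tac}$. We rederive this in our normalization, because the same argument identifies $h_0+h_1$.

Let $M$ solve RH problem \ref{rhp:M} with $\nu=0$. It is bounded at $0$, and its restriction to each sector extends to an entire function. Let $\mathbf m$ and $\mathbf n^{\tp}$ be the entire extensions of $Me_1$ and $e_3^{\tp}M^{-1}$ from the sector $\frac\pi6<\arg w<\frac\pi4$. By the jump relations,
\[
\mathbf m=M(e_1+e_2),\qquad\mathbf n^{\tp}=(e_3+e_4)^{\tp}M^{-1}\qquad\text{for }\tfrac\pi4<|\arg w|<\tfrac{3\pi}4 .
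\]
Hence $\mathbf m(-w)=S\mathbf m(w)$ and $\mathbf n(-w)^{\tp}=-\mathbf n(w)^{\tp}S$. The tacnode kernel of \cite{DKZ11,YZ24} is
\begin{equation}\label{eq:Ktac}
K_{\tac}(t,t')=\frac{\mathbf n(t')^{\tp}\mathbf m(t)}{2\pi\ii(t-t')}=K_{\tac}(-t,-t').
\end{equation}
By \eqref{eq:alg}, $2\sqrt{tt'}\,P(t')^{-1}P(t)=(t+t')I-(t-t')S$ for $t,t'>0$. So for $\nu=0$,
\[
2\sqrt{tt'}\,K_{\htac}(t^2,t'^2)=K_{\tac}(t,t')+K_{\tac}(t,-t').
\]

Next let $M^\#=\Sigma M\Sigma$. Since $\Sigma\Omega\Sigma=-\Omega$ and $\Sigma S\Sigma=-S$, it satisfies items (a)--(c) of RH problem \ref{rhp:M} with $\nu=1$, and $M^\#(-w)=SM^\#(w)S$. Define $\wt M^\#$ from $M^\#$ by \eqref{eq:Mt}. Then $\wt M^\#z^{-\Lambda/4}=\Boh(|z|^{-1/2})$, so Lemma \ref{lem:origin} applies with $\alpha=\frac12$. Thus $\wt M|_{\nu=1}(\wt M^\#)^{-1}$ is entire. It is bounded by the proof of Lemma \ref{lem:inf}, hence constant.

We may therefore use $\wt M^\#$ in \eqref{eq:K}. This replaces $S$ by $-S$ in the computation above, so for $\nu=1$,
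\[
2\sqrt{tt'}\,K_{\htac}(t^2,t'^2)=K_{\tac}(t,t')-K_{\tac}(t,-t').
\]
Splitting $L^2(-r,r)$ into even and odd functions gives
\begin{equation}\label{eq:factor}
F_{\tac}(r;\gamma)=F(r^2;\gamma)\big|_{\nu=0}+F(r^2;\gamma)\big|_{\nu=1}.
\end{equation}

We may also compute $\kappa(R_M)$ for $\nu=1$ from $\wt M^\#$. Conjugation by $\Sigma$ changes the sign of $(M_1)_{14}$ and $(M_1)_{23}$, and preserves $(M_1)_{13}$ and $(M_1)_{24}$. The proof of Lemma \ref{lem:inf} then gives $h_1=\frac12(u_0+q_0)$. Hence $h_0+h_1=u_0=u(\cdot\,;1)$, and $\ln(\mathcal T_0\mathcal T_1)=F_{\Ai}(\cdot\,;1)$ by \eqref{eq:T}. The corollary follows from \eqref{eq:factor}, Theorem \ref{th:main} and \eqref{eq:DIK}. \qed

\appendix

\section{The Airy parametrix}\label{app:Airy}

Let $\omega=e^{2\pi\ii/3}$. The first row of $\Phi(w)$ is
\[
\sqrt{2\pi}\big(\Ai(w),\,-\omega^2\Ai(\omega^2w)\big)\ \text{ for }\Im w>0,\qquad\sqrt{2\pi}\big(\Ai(w),\,\omega\Ai(\omega w)\big)\ \text{ for }\Im w<0 .
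\]
The second row is $-\ii$ times the derivative of the first. The following properties are standard \cite{Deift99}. We have $\det\Phi=1$, and $\Phi_+=\Phi_-\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ on $\R$. As $w\to\infty$ in closed subsectors of $|\arg w|<\pi$,
\begin{equation}\label{eq:Phiinf}
\Phi(w)=\big(I+\Boh(w^{-1})\big)w^{-\sigma_3/4}Ue^{-\frac23w^{3/2}\sigma_3}.
\end{equation}
The first factor has a full expansion in powers of $1/w$, and its $(1,2)$ entry is $\Boh(w^{-2})$. The same expansion holds for $\Phi\left(\begin{smallmatrix}1&0\\ \mp1&1\end{smallmatrix}\right)$ in $\frac\pi2\le\pm\arg w<\pi$.

Put $\rho=\frac23(a+w)^{3/2}-\theta(w)=\tilde s^2w^{-1/2}+\Boh(w^{-3/2})$. Since $U\sigma_3U^{-1}=\sigma_2$,
\[
w^{-\sigma_3/4}Ue^{-\rho\sigma_3}U^{-1}w^{\sigma_3/4}=\begin{pmatrix}\cosh\rho&\ii w^{-1/2}\sinh\rho\\-\ii w^{1/2}\sinh\rho&\cosh\rho\end{pmatrix}.
\]
Consequently, for $|\arg w|\le\frac{5\pi}6$,
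\begin{equation}\label{eq:Theta}
\Phi(a+w)=\Theta(w)w^{-\sigma_3/4}Ue^{-\theta(w)\sigma_3},\qquad\Theta(w)=\begin{pmatrix}1&0\\-\ii\tilde s^2&1\end{pmatrix}+\frac{\Theta_1}w+\frac{\Theta_2}{w^2}+\Boh(w^{-3}),
\end{equation}
with $(\Theta_1)_{12}=\ii\tilde s^2$. For $\frac{5\pi}6<\pm\arg w<\pi$ we define $\Theta$ in the same way from $\Phi(a+w)\left(\begin{smallmatrix}1&0\\ \mp1&1\end{smallmatrix}\right)$, and the expansion is unchanged. In $\lift{\Phi_a}$, these triangular factors match the factors $I\pm E_{31}$ in \eqref{eq:Mt}.

\section{The Bessel parametrix}\label{app:Bessel}

We solve RH problem \ref{rhp:R} with the data $(\Xi_\infty,0)$, for which $\epsilon=0$ and $N=[U]P(w)e^{w\Lambda}$. Bessel parametrices at the origin also appear in \cite{Del13,LYZ}. With $w=\sqrt z$, put
\[
\mathcal B=\sqrt\pi\begin{pmatrix}wI_\alpha'(w)&\pi^{-1}wK_\alpha'(w)\\ I_\alpha(w)&\pi^{-1}K_\alpha(w)\end{pmatrix},\qquad
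\Phi^{\mathrm{Bes}}(z)=\diag\left(\mathcal B,\ \mathcal B\begin{pmatrix}0&1\\-1&0\end{pmatrix}\right)\Pi(z).
\]
By \cite[Chapter 10]{DLMF}, $\det\mathcal B=1$ and
\[
I_\alpha(e^{\pm\pi\ii}w)=e^{\pm\alpha\pi\ii}I_\alpha(w),\qquad K_\alpha(e^{\pm\pi\ii}w)=e^{\mp\alpha\pi\ii}K_\alpha(w)\mp\pi\ii I_\alpha(w).
\]
Together with \eqref{eq:negjump}, this shows that $\Phi^{\mathrm{Bes}}$ has the jump $\mathcal J_0$. By Lemma \ref{lem:origin}, $\Phi^{\mathrm{Bes}}\Delta_0^{-1}$ is analytic at $0$.

In the left quadrants, the factor $\Pi$ replaces $I_\alpha(w)$ by $\pm(\pi\ii)^{-1}K_\alpha(e^{\mp\pi\ii}w)$. The large argument expansions therefore apply uniformly in each quadrant. They show that both diagonal blocks of $\Phi^{\mathrm{Bes}}e^{-w\Lambda}P^{-1}$ have the form
\[
\frac12\begin{pmatrix}k_1(-w)+k_1(w)&w\big(k_1(-w)-k_1(w)\big)\\ w^{-1}\big(k_0(-w)-k_0(w)\big)&k_0(-w)+k_0(w)\end{pmatrix},
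\]
where $k_0,k_1$ are asymptotic series in $1/w$ with leading term $1$. This matrix is a series in $1/z$ with an invertible constant term. Hence, for a suitable constant matrix $C_R$, the function equal to $C_R\Phi^{\mathrm{Bes}}\Delta_0^{-1}$ for $|z|<1$ and to $C_R\Phi^{\mathrm{Bes}}N^{-1}$ for $|z|>1$ is the required solution $R_\infty$.

\end{document}
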